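\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex plus -1ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vH}{\check{H}}
\newcommand{\ppt}{\mathsf{pt}}
\newcommand{\ev}{\mathsf{ev}}
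\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title{Witt vectors as a tensor functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

If two integers agree modulo a prime $p$, then their $p^m$-th powers agree modulo $p^{m+1}$. The classical theory of Witt vectors rests on this congruence, and D.~Kaledin \cite{K} found that it has a counterpart in linear algebra. Namely, take a vector space $E$ over a perfect field $k$ of characteristic $p$, and lift it to a free module $\widetilde{E}$ over the Witt vectors ring $W(k)$. The lifting is not functorial in $E$, but the Tate cohomology group
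$$
W_m(E)=\vH^0\bigl(\Z/p^m\Z,\widetilde{E}^{\otimes p^m}\bigr)
$$
is \cite[Proposition 2.3]{K}. These {\em polynomial Witt vectors} also carry products and trace isomorphisms \cite[Propositions 3.10 and 4.3]{K}.

By now the groups $W_m(E)$ are well understood. E.~Dotto, A.~Krause, T.~Nikolaus and I.~Patchkoria \cite{DKNP} identified them with a special case of Witt vectors of a ring with coefficients in a bimodule. T.~Read \cite{R} constructed Witt vectors with coefficients for any profinite group, and Z.~Mao \cite{M1} expressed $W_m$ as a relative Hill--Hopkins--Ravenel norm.

However, Kaledin's theorem is also a statement about liftings, and in this respect it uses only a small part of the tensor power: one cohomology group of one kind of finite group. What is known beyond degree $0$ comes from cyclic homology. A.~Petrov and V.~Vologodsky \cite{PV} proved that for $p>2$, the completed periodic cyclic homology of a DG category over $W(k)$ depends only on its reduction, and Mao \cite{M2} obtained a de-completed version over $\Z_p$ that includes $p=2$. These results concern the circle, and through it, the cyclic groups.

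\medskip

In this paper we keep the whole tensor power, allow any finite group $G$ and any base ring $R$, and ask when independence of the lifting survives. The natural home for Tate cohomology is the stable module $\infty$-category $\St(G,R)$, and the tensor power is a symmetric monoidal functor
$$
N_G:\Perf(R)\to\St(G,R),\qquad E\mapsto E^{\otimes G},
$$
on perfect complexes. Say that $N_G$ {\em descends} to $R/I$ if it factors through $\Perf(R/I)$ as a symmetric monoidal functor of $\infty$-categories. Our main result (Theorems~\ref{desc.thm} and~\ref{main.thm}) reads as follows.
\begin{quote}
{\em Let $R$ be a $p$-adically complete ring, $I\subset R$ an ideal generated by a regular sequence, and $G$ any finite group of order divisible by $p$. Then $N_G$ descends to $R/I$ if and only if every element of $I$ admits divided powers.}
\end{quote}
The ``if'' part needs no completeness, no nilpotence of the divided powers, and no restriction on $p$. For $R=W(k)$ it gives a symmetric monoidal functor $\WW_G:\Perf(k)\to\St(G,W(k))$ for every $G$, and $W_m$ is the degree $0$ Tate cohomology of $\WW_{\Z/p^m\Z}$. The Frobenius, the Verschiebung and the trace functor structure lift as well. The ``only if'' part detects something invisible in degree $0$, where the condition is merely that $x^p\in pR$ for all $x\in I$.

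It is then natural to expect that $N_G$ descends along {\em every} divided power thickening, as a crystal would. This is false for every $G$ of order divisible by $p$, already for algebras of finite type over $\Fp$ (Proposition~\ref{counter.prop}). Thus the regularity assumption cannot be removed.

We also treat the powers $E^{\otimes X}$ for an arbitrary non-empty finite $G$-set $X$. Over $W(k)$ the answer is again complete: for $p$ dividing $|G|$, the functor descends to $W_n(k)$ exactly when $p^n$ divides the order of no stabilizer. Over a general ring we have a sufficient condition for all $X$, but when the stabilizers have non-cyclic Sylow subgroups and $R/p$ is not reduced, we prove only a part of its necessity (Remark~\ref{gap.rem}).

\medskip

The outline of the construction is borrowed from \cite{PV}, where it is traced back to B.~Bhatt. One constructs an augmentation of the algebra $(R/I)^{\otimes G}$ by comparing two fibers of a family over the affine line, and then takes base change along this augmentation. In \cite{PV} the fibers are compared by the Gauss--Manin connection on cyclic homology. We replace it by a Poincar\'e lemma in which no group appears at all. The homotopy is built one weight at a time, the obstruction in weight $n$ is annihilated by the binomial coefficients $\binom{n}{i}$, $0<i<n$, and divided powers are exactly what is needed to make use of this.

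Section~\ref{pr.sec} fixes notation and collects facts on stable categories and tensor powers. Section~\ref{witt.sec} contains the Poincar\'e lemma and the construction of $\WW_G$. The converse and the counterexample are in Section~\ref{obs.sec}, and Section~\ref{trace.sec} deals with subgroups and traces.

\section{Preliminaries.}\label{pr.sec}

\subsection{Tensor categories.}

We work with $\infty$-categories as in \cite{HA}. ``Tensor'' means symmetric monoidal, an ``algebra'' in a tensor category is an $E_\infty$-algebra, and tensor products of complexes are derived. Rings are ordinary commutative rings, and regular sequences are finite. We write $\Map$ for mapping spaces and $\Hom$ for mapping complexes. Coproducts of algebras are tensor products, and pushouts are relative tensor products.

For a ring $R$, let $\D(R)=\Ind\Perf(R)$ be its derived category. For a small category $J$, let
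$$
\C(J,R)=\Ind\Fun(J,\Perf(R)),
$$
with the tensor product extended from the pointwise one. This is a presentable stable tensor category whose unit $1$ is compact. Pullbacks in $J$ and extensions of scalars are colimit-preserving tensor functors. We will use that a tensor functor from a small category to a presentable tensor category extends uniquely to a tensor functor on ind-objects that preserves filtered colimits \cite[Corollary 4.8.1.14]{HA}.

As in \cite{K}, $\Gamma$ is the category of finite sets, and $\ppt_G$ is the groupoid with one object and automorphism group $G$. A finite $G$-set is thus a functor $X:\ppt_G\to\Gamma$. All groups other than the circle are finite.

\subsection{Stable categories.}\label{st.subs}

Let $V\in\C(\Gamma,R)$ be the functor sending $X$ to the free module $R[X]$, with its augmentation $\eps:V\to1$. Let $Z\in\C(\Gamma,R)$ be the geometric realization of the simplicial object $X\mapsto R[X^{\bullet+1}]$, and define $U$ by the triangle
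$$
Z\to1\to U.
$$
After tensoring with $V$, the augmented simplicial object acquires an extra degeneracy. Hence $V\otimes U=0$, so that $Z\otimes U=0$ and $U\cong U\otimes U$. By \cite[Section 4.8.2]{HA}, $U$ is an algebra in a unique way, $U$-modules form a full subcategory, and $-\otimes U$ is a tensor functor onto this subcategory.

\begin{defn}
The {\em stable category} $\St(G,R)\subset\C(\ppt_G,R)$ is the category of modules over $Y^*U$, where $Y$ is a non-empty finite free $G$-set.
\end{defn}

The choice of $Y$ does not matter. Indeed, $R[Y]$ is a non-empty sum of copies of $R[G]$, so $Y^*U$ annihilates $R[Y']$ for any other choice $Y'$, and both $Y^*U$ and $Y'^*U$ map isomorphically to their product. In particular, restriction to a subgroup preserves stable categories. We omit $Y^*$ from notation.

Let $M\in\Fun(\ppt_G,\Perf(R))$. Then $\Hom(1,M)$ is the complex $M^{hG}$ of homotopy invariants. The norm map from homotopy coinvariants to homotopy invariants is invertible for every $R[G^{n+1}]\otimes M$, and $1$ is compact. Therefore
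\begin{equation}\label{tate.eq}
\Hom(1,Z\otimes M)\cong M_{hG},\qquad \Hom(1,U\otimes M)\cong M^{tG},
\end{equation}
where the Tate complex $M^{tG}$ is the cone of the norm map $M_{hG}\to M^{hG}$. Its cohomology is $\vH^\bullet(G,M)$. We write $M^{tG}=\Hom(1,M)$ for any $M\in\St(G,R)$.

\subsection{Tensor powers.}

For a finite $G$-set $X$, sending $E$ to $E^{\otimes X}$ is a tensor functor $\Perf(R)\to\Fun(\ppt_G,\Perf(R))$. We extend it by filtered colimits to $\D(R)\to\C(\ppt_G,R)$, and we let
$$
N_X(E)=E^{\otimes X}\otimes U\in\St(G,R).
$$
The following fact is standard for polynomial functors.

\begin{lemma}\label{sift.le}
The functor $(-)^{\otimes X}:\D(R)\to\C(\ppt_G,R)$ preserves geometric realizations, hence relative tensor products.
\end{lemma}

\begin{proof}
Every simplicial object of $\D(R)$ is a filtered colimit of objects $E_\bullet$ that are finite extensions of shifts of the compact generators $R[\Delta^n]$, so it suffices to consider such an $E_\bullet$. With the $G$-action forgotten, $E_\bullet^{\otimes X}$ is a finite extension of shifts of objects $R[\Delta^{n_1}\times\dots\times\Delta^{n_s}]$, so it coincides with one of its skeleta. Skeleta and their realizations are finite colimits, and the forgetful functor $\Fun(\ppt_G,\Perf(R))\to\Perf(R)$ is exact and conservative. Thus $|E_\bullet^{\otimes X}|$ lies in $\Fun(\ppt_G,\Perf(R))$, and we may forget the action when comparing it with $|E_\bullet|^{\otimes X}$. The two then agree because the opposite of the simplex category is sifted.
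\end{proof}

Let $P=\bigoplus_n\Sym^nV$, with ordinary symmetric powers and the sum taken in $\C(\Gamma,R)$. This is the algebra of polynomials in variables $t_v$, $v\in X$, and for a finite $G$-set $X$ we have $X^*P\cong R[t]^{\otimes X}$. For $x\in R$, let $\ev_x:P\to1$ be the algebra map sending every $t_v$ to $x$. We use the same notation for evaluation on $R[t]$.

Assume given a regular sequence $x_1,\dots,x_r$ in $R$ with quotient $S$. Let $K_i=1\otimes_P1$ be the pushout of $\ev_{x_i}$ and $\ev_0$, and put
\begin{equation}\label{K.eq}
K=K_1\otimes\dots\otimes K_r\in\C(\Gamma,R).
\end{equation}
Since $S$ is a perfect complex over $R$, we also have the algebra $S^\otimes:X\mapsto S^{\otimes X}$ in $\Fun(\Gamma,\Perf(R))$.

\begin{lemma}\label{K.le}
There is an algebra map $\kappa:K\to S^\otimes$ such that $X^*\kappa$ is invertible for every group $G$ and finite $G$-set $X$.
\end{lemma}

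\begin{proof}
Sending an ind-object to its colimit is a colimit-preserving tensor functor $c:\C(\Gamma,R)\to\Fun(\Gamma,\D(R))$. By regularity, $S$ is the tensor product of the $r$ Koszul algebras $R\otimes_{R[t]}R$, so $c(K)\cong S^\otimes$. Since $c$ is fully faithful on $\Fun(\Gamma,\Perf(R))$, its right adjoint sends $S^\otimes$ to itself. Let $\kappa$ be the adjunction map. By Lemma~\ref{sift.le}, $X^*K$ lies in $\Fun(\ppt_G,\Perf(R))$. Thus $X^*\kappa$ is a map in this category that is invertible on underlying complexes.
\end{proof}

\subsection{Divided powers.}

Let $D=\Z\langle z\rangle\subset\mathbb{Q}[z]$ be the graded ring with basis $z^{[n]}=z^n/n!$. An element $x\in R$ {\em admits divided powers} if some ring map $D\to R$ sends $z$ to $x$. By the binomial formula, such elements form an ideal. It contains every ideal with a divided power structure, and it contains $p$ if $R$ is a $\Z_{(p)}$-algebra.

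\begin{lemma}\label{pd.le}
Let $R$ be a $\Z_{(p)}$-algebra. If $x^p=py$ and $y$ admits divided powers, then so does $x$.
\end{lemma}

\begin{proof}
Put $z_0=z$ and $z_{i+1}=z_i^p/p$. If $n=\sum a_ip^i$ with $0\le a_i<p$, then $\prod z_i^{a_i}$ is a $\Z_{(p)}^\times$-multiple of $z^{[n]}$ by Legendre's formula. These monomials span the $\Z_{(p)}$-algebra with generators $z_i$ and relations $z_i^p=pz_{i+1}$, so that algebra is $D\otimes\Z_{(p)}$. Thus $x$ admits divided powers exactly when it starts a sequence $x_0,x_1,\dots$ with $x_i^p=px_{i+1}$.
\end{proof}

\section{Witt vectors.}\label{witt.sec}

\subsection{Preliminaries on graded algebras.}

Fix a presentable stable tensor category $\T$ and a colimit-preserving tensor functor $\Phi:\C(\Gamma,\Z)\to\T$. A {\em graded algebra} is an algebra in the category of objects of $\T$ graded by weights $n\ge0$. Limits of graded algebras are computed weight by weight. Applying $\Phi$, we regard $P$ as a graded algebra, and likewise any graded ring whose components are finitely generated free abelian groups. In this subsection and the next, maps of algebras are graded unless stated otherwise.

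Truncation to weights $\le n$ is a tensor localization. Therefore, if $B$ vanishes in weights $>n$, then $\Map(-,B)$ inverts algebra maps that are invertible in weights $\le n$. Apply this to $1\to P$ with $n=0$, and to the map from the free algebra on $V$ to $P$ with $n=1$. We find that $\Map(P,1)$ is contractible, and that
\begin{equation}\label{wt1.eq}
\Map(P,B)\cong\Map_\T(V,B_1)\qquad\text{if }B_n=0\text{ for }n>1.
\end{equation}

The comultiplication $t_v\mapsto t_v\otimes1+1\otimes t_v$ makes $P$ a commutative cogroup in graded algebras. Thus
$$
h(B)=\pi_0\Map(P,B)
$$
is an abelian group, functorially in $B$. Its zero is the {\em trivial map} $P\to1\to B$.

For $n\ge1$ and a finitely generated free abelian group $M$, let $\Z\oplus M(n)$ be the square-zero extension with $M$ in weight $n$. This construction takes direct sums to fibered products over $\Z$, and $\Map(P,1)$ is contractible. So the functor $M\mapsto h(\Z\oplus M(n))$ is additive, and we have a natural isomorphism
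\begin{equation}\label{add.eq}
h(\Z\oplus M(n))\cong h_n\otimes M,\qquad h_n=h(\Z\oplus\Z(n)).
\end{equation}

The next lemma is modeled on the classical torsion bound of Dold and Puppe \cite{DP} for stable derived functors of symmetric powers. For $n\ge2$, let $c_n$ be the greatest common divisor of the integers $\binom{n}{i}$, $0<i<n$.

\begin{lemma}\label{binom.le}
For any $n\ge2$, the group $h_n$ is annihilated by $c_n$.
\end{lemma}

\begin{proof}
Graded algebras are the same as lax tensor functors from the discrete monoid $\mathbb{N}$ to $\T$ \cite[Example 2.2.6.9]{HA}. Hence they have a weightwise product $(A\odot B)_j=A_j\otimes B_j$. It is a bifunctor compatible with $\Phi$, and its unit is $\Z[t]$.

Let $L=\Z[a,b]$, with $a,b$ of weight $1$. A linear form $\ell\in L_1$ defines a map $\Z[t]\to L$, thus a map
$$
[\ell]:A\to A\odot L
$$
natural in the graded algebra $A$. For $A=P$, this comes from the ordinary ring map $t_v\mapsto t_v\otimes\ell$, so that
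\begin{equation}\label{ab.eq}
[a+b]=[a]+[b]\in h(P\odot L).
\end{equation}
For $A=\Z\oplus\Z(n)$, we have $A\odot L=\Z\oplus L_n(n)$, and $[\ell]$ is induced by the map $\Z\to L_n$, $1\mapsto\ell^n$.

Now take $f\in h_n$. By naturality, the homomorphism $h(P\odot L)\to h_n\otimes L_n$ induced by $f\odot L$ sends $[\ell]$ to $f\otimes\ell^n$. Then \eqref{ab.eq} gives $f\otimes((a+b)^n-a^n-b^n)=0$, and it remains to compare coefficients.
\end{proof}

\subsection{The Poincar\'e lemma.}

We keep $\T$ and $\Phi$ as above.

\begin{prop}\label{poin.prop}
Let $e$ be an integer such that $e\eps:V\to1$ is zero in $\T$. Then the algebra map
$$
f:P\to D,\qquad t_v\mapsto ez,
$$
is homotopic in $\T$ to the trivial map.
\end{prop}

\begin{proof}
Let $D_{\le n}$ be the quotient of $D$ by the weights $>n$, and let $f_n:P\to D_{\le n}$ be induced by $f$. Since $D=\lim D_{\le n}$, it suffices to construct homotopies $\eta_n$ from $f_n$ to the trivial map, each lifting the previous one. The homotopy $\eta_1$ exists by \eqref{wt1.eq}.

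Assume that $n\ge2$ and that we have $\eta_{n-1}$. Let $D'\subset D_{\le n}$ be the subgroup that has the same components in weights $<n$, and the component $c_nD_n$ in weight $n$. It is a subring, because $z^{[i]}z^{[n-i]}=\binom{n}{i}z^{[n]}$. Since polynomial rings are generated in weight $1$, the map $f_n$ factors through a map $f':P\to D'$, even before we apply $\Phi$.

For $B=D'$ and for $B=D_{\le n}$, we have $B\times_{D_{\le n-1}}\Z\cong\Z\oplus B_n(n)$. This holds in $\T$, since in each weight the corresponding square has two parallel invertible arrows. We obtain fiber sequences
$$
\Map(P,\Z\oplus B_n(n))\to\Map(P,B)\to\Map(P,D_{\le n-1})
$$
over the trivial map, compatible with the inclusion $D'\subset D_{\le n}$. The pair $(f_n,\eta_{n-1})$ is a point in the fiber for $B=D_{\le n}$, and it is the image of the point $(f',\eta_{n-1})$ in the fiber for $B=D'$. By \eqref{add.eq}, the map between the sets of components of these fibers is
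$$
h_n\otimes c_nD_n\to h_n\otimes D_n,
$$
and it vanishes by Lemma~\ref{binom.le}. So there is a path from $(f_n,\eta_{n-1})$ to the base point of the fiber. Such a path is a homotopy $\eta_n$ lifting $\eta_{n-1}$.
\end{proof}

\begin{corr}\label{aug.corr}
Let $\Phi:\C(\Gamma,R)\to\T$ be a colimit-preserving tensor functor with $\Phi(e\eps)=0$. Assume that $x_i=ey_i$ in \eqref{K.eq}, where each $y_i$ admits divided powers. Then there exists an (ungraded) algebra map $\theta:\Phi(K)\to1$.
\end{corr}

\begin{proof}
Take the direct sum over all weights in Proposition~\ref{poin.prop}, and compose with a ring map $D\to R$ sending $z$ to $y_i$. This gives a homotopy between the algebra maps $\Phi(\ev_{x_i})$ and $\Phi(\ev_0)$, hence an algebra map from their pushout $\Phi(K_i)$ to $1$. Let $\theta$ be the product of these maps.
\end{proof}

\subsection{Stable Witt vectors.}

We can now descend the tensor power.

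\begin{defn}
The functor $N_X$ {\em descends} to a quotient $S$ of $R$ if there exist a tensor functor $\WW_X:\Perf(S)\to\St(G,R)$ and an isomorphism of tensor functors
\begin{equation}\label{desc.eq}
\WW_X(\widetilde{E}\otimes_RS)\cong N_X(\widetilde{E}),\qquad\widetilde{E}\in\Perf(R).
\end{equation}
\end{defn}

\begin{theorem}\label{desc.thm}
Let $R$ be any ring, $G$ any finite group, and $X$ a finite $G$-set. Let $e$ be the least common multiple of the orders of the stabilizers $G_v$, $v\in X$. Assume that an ideal $I\subset R$ is generated by a regular sequence $ey_1,\dots,ey_r$, where each $y_i$ admits divided powers. Then $N_X$ descends to $S=R/I$.
\end{theorem}

\begin{proof}
By \eqref{tate.eq}, homotopy classes of maps $R[X]\to1$ in $\St(G,R)$ form the group $\vH^0(G,R^X)=\bigoplus_{v\in X/G}R/|G_v|$, and it is annihilated by $e$. Thus Corollary~\ref{aug.corr} applies to the functor $\Phi(M)=X^*M\otimes U$ with values in $\St(G,R)$. Together with Lemma~\ref{K.le}, it gives an algebra map $\theta:N_X(S)\to1$.

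By Lemma~\ref{sift.le}, $N_X$ induces a tensor functor from $S$-modules in $\D(R)$ to $N_X(S)$-modules in $\St(G,R)$, and this functor is compatible with extension of scalars from $R$, resp.\ $1$. Compose it with extension of scalars along $\theta$:
\begin{equation}\label{W.eq}
\WW_X(E)=N_X(E)\otimes_{N_X(S)}1,\qquad E\in\Perf(S).
\end{equation}
Then $\WW_X(-\otimes_RS)$ is $N_X$ followed by extension of scalars along $1\to N_X(S)\to1$. The latter composition is the identity, and we obtain \eqref{desc.eq}.
\end{proof}

For free actions we have $e=1$, and the choices can be made once for all groups. Indeed, assume that $x_1,\dots,x_r$ admit divided powers. Since $V\otimes U=0$, Corollary~\ref{aug.corr} applies to the category of $U$-modules in $\C(\Gamma,R)$ and gives an algebra map
\begin{equation}\label{theta.eq}
\theta:K\to U\qquad\text{in }\C(\Gamma,R).
\end{equation}
We fix such a map; we do not claim that it is unique.

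\begin{defn}\label{W.def}
The {\em stable Witt vectors functor} $\WW_G:\Perf(S)\to\St(G,R)$ is the functor \eqref{W.eq} for $X=G$ and the pullback of the map \eqref{theta.eq}.
\end{defn}

\begin{exa}
Let $k$ be a perfect field of characteristic $p$, and take $R=W(k)$, $S=k$, $G=\Z/p^m\Z$. Then \eqref{desc.eq} gives
$$
H^0\bigl(\WW_G(E)^{tG}\bigr)\cong\vH^0\bigl(G,\widetilde{E}^{\otimes p^m}\bigr)=W_m(E)
$$
for a finite-dimensional vector space $E$, up to the Frobenius twist of scalars used in \cite{K}. The isomorphism is natural in $E$ because every linear map lifts. The product on $W_m$ is induced by the tensor structure of $\WW_G$.
\end{exa}

\subsection{Degree zero.}

For comparison, let us record the exact range of the binomial argument of \cite[Lemma 2.2]{K}. From now on, $p$ is a prime. For a non-empty finite $G$-set $X$, we denote by $q(X)$ the largest power of $p$ that divides the order of some stabilizer.

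\begin{lemma}\label{zero.le}
Let $I$ be an ideal in a $\Z_{(p)}$-algebra $R$, assume that $p$ divides $|G|$, and let $q=q(X)$. The following are equivalent.
\begin{enumerate}
\item If two maps of finitely generated free $R$-modules agree modulo $I$, then their images under $N_X$ are homotopic.
\item For every $x\in I$, we have $x\in qR$ and $x^p\in pR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) says that $(f+xg)^{\otimes X}-f^{\otimes X}$ vanishes in $\vH^0(G,M^{\otimes X})$ for all $x\in I$ and all elements $f,g$ of a finitely generated free module $M$. The universal case is $M=Rf\oplus Rg$. Then $M^{\otimes X}$ is the permutation module on subsets $Y\subset X$, its $\vH^0$ is the sum of the groups $R/|G_Y|$ over the orbits, and (i) becomes
$$
x^{|Y|}\in|G_Y|R\qquad\text{for all }x\in I,\ Y\neq\emptyset.
$$
To deduce (ii), take for $Y$ a point, and if $q=1$, also an orbit of a subgroup of order $p$. Conversely, a Sylow $p$-subgroup of $G_Y$ has an orbit in $Y$ of some size $p^j$, and then its order divides $p^jq$. It remains to see that (ii) implies $x^{p^j}\in p^jqR$. This is clear for $j=0$. For $j\ge1$ it follows from $p^j-1\ge j$ if $q>1$, and from $p^{j-1}\ge j$ if $q=1$.
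\end{proof}

\section{Obstructions.}\label{obs.sec}

\subsection{Strictly null elements.}

To prove a converse to Theorem~\ref{desc.thm}, we first recover a homotopy of algebra maps from the functor $\WW_X$.

\begin{defn}
An element $y\in R$ is {\em strictly null} for a group $H$ if the maps $R[t]\to R^{tH}$ induced by $\ev_y$ and $\ev_0$ are homotopic as maps of algebras in $\D(R)$.
\end{defn}

\begin{lemma}\label{null.le}
Assume that $N_X$ descends to $S=R/I$. Then for any subgroup $H\subset G$, any $H$-orbit $Y\subset X$ and any $x\in I$, the element $x^{|Y|}$ is strictly null for $H$.
\end{lemma}

\begin{proof}
Extend $\WW_X$ and \eqref{desc.eq} to ind-objects. The ring maps $\ev_x,\ev_0:R[t]\to R$ become equal after tensoring with $S$. So by \eqref{desc.eq}, the algebra maps $\ev_x,\ev_0:X^*P\to1$ are homotopic in $\St(G,R)$. Restrict to $H$, and precompose with the map $R[t]\to X^*P$ that sends $t$ to the $H$-invariant monomial $\prod_{v\in Y}t_v$. The claim follows, since $(-)^{tH}$ is right adjoint to the tensor functor $\D(R)\to\St(H,R)$.
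\end{proof}

\subsection{Cyclic groups.}

For a cyclic group, the circle action turns such a homotopy into a sequence of divided powers.

\begin{lemma}\label{cycl.le}
Let $R$ be $p$-adically complete, and let $C$ be a cyclic $p$-group of order $q>1$. If $y$ is strictly null for $C$, then $y$ is $q$ times an element that admits divided powers.
\end{lemma}

\begin{proof}
Embed $C$ into the circle $\TT$, and let $\TT'=\TT/C$. Choose generators $u\in H^2(B\TT,\Z)$ and $u'\in H^2(B\TT',\Z)$ so that $u'$ pulls back to $qu$. The group $\TT'$ acts on the algebra $R^{hC}$ with homotopy invariants $R^{h\TT}$. By periodicity, $R^{tC}$ is the localization $R^{hC}[u^{-1}]$, so it inherits the action. Put $A=(R^{tC})^{h\TT'}$. Since $u$ acts invertibly on $A$, we have an algebra map
\begin{equation}\label{A.eq}
R^{h\TT}[u^{-1}]\to A.
\end{equation}
For any complex $M$ with a $\TT'$-action, $M^{h\TT'}$ is derived $u'$-complete, and the cone of $u'$ on it is $M$ by the Gysin sequence. Thus the target of \eqref{A.eq} is $u'$-complete, and the map is invertible modulo $u'$. The source is also $u'$-complete, since $u'=qu$ and $R$ is $p$-adically complete. Hence \eqref{A.eq} is invertible, and $H^\bullet(A)=R[u,u^{-1}]$. (This is a form of \cite[Lemma II.4.2]{NS}.)

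Make $R$ a $\Z[t]$-algebra by $t\mapsto y$. By assumption, the pushout of $\ev_y$ and $\ev_0$ maps to $R^{tC}$, so we have a map of $\Z[t]$-algebras $\Z=\Z[t]/t\to R^{tC}$. By the theorem of McClure, Schw\"anzl and Vogt \cite{MSV}, the Hochschild complex of an algebra is the free algebra with a circle action generated by it. We thus obtain a $\TT'$-equivariant map of $\Z[t]$-algebras
$$
B=HH(\Z/\Z[t])\to R^{tC}.
$$
Give $t$ weight $1$, so that $B=\bigoplus B_n$ is graded. We have $B=\Z\otimes_{B'}\Z$, where $B'=\Z\otimes_{\Z[t]}\Z$ is an exterior algebra on a generator of weight $1$ and cohomological degree $-1$. Therefore $H^\bullet(B)$ is the divided power algebra $\Z\langle\sigma\rangle$ on a class of weight $1$ and degree $-2$. Each $B_n$ is concentrated in one degree, so the cohomology of the algebra $\bigoplus_nB_n^{h\TT'}$ is $\Z\langle\sigma\rangle[u']$. The image of $t$ in it has weight $1$ and degree $0$, so it equals $\lambda u'\sigma$ for an integer $\lambda$.

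The ring map $\Z\langle\sigma\rangle[u']\to H^\bullet(A)$ sends $\sigma^{[n]}$ to $w_nu^{-n}$ for some $w_n\in R$, and $z^{[n]}\mapsto w_n$ is then a ring map $D\to R$. Comparing the images of $t$, we get $y=q\lambda w_1$.
\end{proof}

\subsection{Arbitrary $p$-groups.}

Without a circle, we use a power operation instead. Such operations on negative Tate cohomology were studied by M.~Langer \cite{L}.

\begin{lemma}\label{pgr.le}
Let $R$ be any ring, and let $H$ be a non-trivial $p$-group. If $y$ is strictly null for $H$, then $y=|H|w$ for some $w\in R$ with $w^p\in pR$.
\end{lemma}

\begin{proof}
Being the fiber of an algebra map, $Z\in\C(\ppt_H,R)$ is a non-unital algebra, and so is the fiber $\Hom(1,Z)=R_{hH}$ of $R^{hH}\to R^{tH}$. By assumption, the restriction of $\ev_y$ to the ideal $tR[t]$ lifts to a map of non-unital algebras
\begin{equation}\label{lift.eq}
tR[t]\to R_{hH}.
\end{equation}
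It sends $t$ to $wa$, where $w\in R$ and $a\in H_0(H,R)$ is the class of a point. Applying the norm map, we get $y=|H|w$.

Let $C=\Z/p\Z$. For a non-unital algebra $A$ and a map $b:R\to A$, let $\Pi(b)$ be the composition
$$
R_{hC}=(R^{\otimes p})_{hC}\to(A^{\otimes p})_{hC}\to A.
$$
It is natural in $A$, and $\Pi(wb)=w^p\Pi(b)$. By \eqref{lift.eq}, the map $w^p\Pi(a)$ factors through a free module placed in degree $0$, so it induces the zero map $H_j(C,R/p)\to H_j(H,R/p)$ for $j>0$.

We now compute $\Pi(a)$. For a finite free $H$-set $Y$, we have $\Hom(R[Y],U)=\Hom(1,R[Y]\otimes U)=0$. So $\eps:R[Y]\to1$ lifts to $Z$, uniquely up to a contractible choice. By \eqref{tate.eq}, applying $\Hom(1,-)$ to the lifting gives the map $R[Y/H]\to R_{hH}$ induced by the classifying map $Y/H\to BH$. In particular, $a$ is the composition $1\to R[H]\to Z$, where the first map is the sum of all elements of $H$. By uniqueness, its $p$-th power $1\to Z^{\otimes p}\to Z$ is $C$-equivariantly identified with $1\to R[H^p]\to Z$. Thus $\Pi(a)$ is induced by the $C$-equivariant maps
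$$
R\to R[H^p/H]\to R_{hH},
$$
the first of which sends $1$ to the sum of all points. Free $C$-orbits in $H^p/H$ contribute nothing in positive degrees. The fixed points are the classes of $(1,g,\dots,g^{p-1})$ with $g^p=1$, and each of them contributes the homomorphism $\varphi_g:C\to H$ that sends a fixed generator to $g$. Therefore
$$
\Pi(a)=\sum_{g^p=1}\varphi_{g*}\qquad\text{on }H_j(C,R/p),\ j>0.
$$

It remains to check that this sum is non-zero with coefficients in $\Fp$ for some $j>0$, since then $w^p=0$ in $R/p$. Conjugate elements give the same map, so modulo $p$ we may sum over the group $H_0$ of central elements with $g^p=1$. We have $H_0\cong\Fp^s$ with $s\ge1$. Induce the $s$ coordinate characters $H_0\to\mathbb{C}^\times$ to $H$, take $p-1$ copies of each, and let $c$ be the top Chern class of their sum. Put $d=(p-1)[H:H_0]$. For $g=(g_1,\dots,g_s)\in H_0$, we have $\varphi_g^*c=(g_1\cdots g_s)^du^{sd}$, where $u$ generates $H^2(C,\Fp)$. Hence $\sum_g\varphi_g^*c=(p-1)^su^{sd}\neq0$.
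\end{proof}

\subsection{The criterion.}

We now put the two directions together.

\begin{theorem}\label{main.thm}
Let $R$ be a $p$-adically complete ring, and let $I\subset R$ be an ideal generated by a regular sequence. Let $G$ be a finite group of order divisible by $p$, let $X$ be a non-empty finite $G$-set, and put $q=q(X)$. Assume that at least one of the following holds:
\begin{enumerate}
\item some stabilizer contains a cyclic subgroup of order $q$ (this is automatic if $X$ is free, or if $G$ is cyclic);
\item the ring $R/p$ is reduced.
\end{enumerate}
Then $N_X$ descends to $R/I$ if and only if every element of $I$ is $q$ times an element that admits divided powers.
\end{theorem}

\begin{proof}
The integer $e$ of Theorem~\ref{desc.thm} is $q$ times a unit of $R$, so the condition is sufficient. Conversely, assume that $N_X$ descends, and take $x\in I$.

If $q=1$, then a subgroup $C\subset G$ of order $p$ acts freely on $X$. By Lemma~\ref{null.le}, $x^p$ is strictly null for $C$. By Lemma~\ref{cycl.le} and Lemma~\ref{pd.le}, $x$ admits divided powers.

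If $q>1$, choose a subgroup $H$ of order $q$ that fixes a point of $X$, cyclic in case (i). By Lemma~\ref{null.le}, $x$ is strictly null for $H$. In case (i), we are done by Lemma~\ref{cycl.le}. In case (ii), Lemma~\ref{pgr.le} gives $x=qw$ with $w^p\in pR$. Then $w\in pR$, so $w$ admits divided powers.
\end{proof}

\begin{corr}\label{Wk.corr}
Let $k$ be a perfect field of characteristic $p$, and let $G$ and $X$ be as in Theorem~\ref{main.thm}. Then $N_X$ descends from $W(k)$ to $W_n(k)$ if and only if $p^n>q(X)$.
\end{corr}

\begin{proof}
The elements of $W(k)$ that admit divided powers form the ideal $pW(k)$.
\end{proof}

\begin{exa}
The conditions of Theorem~\ref{main.thm} and of Lemma~\ref{zero.le} are different. For $R=\Z_p[p^{1/p}]$, its maximal ideal $I$ and $X=G$, Lemma~\ref{zero.le} shows that all the groups $\vH^i(G,\widetilde{E}^{\otimes G})$ are functors of the vector space $\widetilde{E}/I$. Nevertheless, $N_G$ does not descend.

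Similarly, let $\Z/p^{m+1}\Z$ act on $X=\Z/p^m\Z$, so that $q(X)=p$. In degree $0$ this gives the auxiliary functor $W'_m$, used in \cite{K} to define the restriction map $W_{m+1}\to W_m$. By Corollary~\ref{Wk.corr}, $N_X$ descends to $W_2(k)$ but not to $k$. Thus this part of the construction of \cite{K} does not lift to tensor functors.
\end{exa}

\begin{remark}\label{gap.rem}
If neither (i) nor (ii) holds, the condition of Theorem~\ref{main.thm} is still sufficient, and the proof shows that it is necessary to have $x=qw$ with $w^p\in pR$ for all $x\in I$. We do not know whether all the divided powers of $w$ are needed in this case.
\end{remark}

\subsection{Non-regular ideals.}

For an arbitrary divided power ideal, descent fails even if we give up the tensor structure and pass to homotopy categories.

\begin{prop}\label{counter.prop}
Let $G$ be a finite group of order divisible by $p$. Then there exist an $\Fp$-algebra $R$ of finite type, an ideal $I\subset R$ with nilpotent divided powers, and a map $f$ in $\Perf(R)$ such that $f\otimes_RR/I=0$ but $N_G(f)\neq0$. In particular, $N_G$ does not descend to $R/I$.
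\end{prop}

\begin{proof}
Put $l=|G|$, $n=2l+1$ and $A=\Fp[t_1,\dots,t_n]$. Let $\mathfrak{m}=(t_1,\dots,t_n)$, and let $\Omega\subset\Spec A$ be the complement of the origin. Let $L=A^n$, consider the beginning of the Koszul complex
$$
\Lambda^2L\xrightarrow{\ \partial\ }L\xrightarrow{\ \partial\ }A,
$$
and let $M$ be the kernel of the first map. Denote by $\mathsf{D}(-)$ the divided power algebra of an $A$-module, graded by weight (see \cite[Appendix A]{BO}). Let $R$ be the quotient of $\mathsf{D}(M)$ by the weights $>l$, and let $I$ be its augmentation ideal, with the standard divided powers.

We first construct a class $\xi\in H^2(\Omega,I)$ with $\xi^l\neq0$ in $H^{2l}(\Omega,R)$. Consider the DG algebra
$$
\mathsf{D}(\Lambda^2L)\otimes_A\Lambda^\bullet(L)\otimes_AA[\xi],
$$
where $\Lambda^2L$, $L$ and $\xi$ have weight $1$ and cohomological degrees $0$, $1$ and $2$. The differential is given by $d(m^{[j]})=m^{[j-1]}\partial m$ for $m\in\Lambda^2L$, by $dv=(\partial v)\xi$ for $v\in L$, and by $d\xi=0$. Let $B$ be its quotient by the weights $>l$. The DG algebra map $R\to B$ is a quasi-isomorphism over $\Omega$. Indeed, locally on $\Omega$, the complex $\Lambda^2L\to L\to A$ is the sum of the vector bundle $M$ and two contractible two-term complexes. Our DG algebra is then the tensor product of $\mathsf{D}(M)$, a divided power de Rham complex and a Koszul complex, and the last two are acyclic in positive weights.

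Now $B$ is a bounded complex of free $A$-modules in degrees $\ge0$, so its local cohomology at the origin vanishes in degrees $<n$. Hence the map $H^{2l}(B)\to H^{2l}(\Omega,B)=H^{2l}(\Omega,R)$ is injective. Since $dB\subset\mathfrak{m}B$, the cocycle $\xi^l$ is not a coboundary. As $\xi$ has weight $1$, it gives the required class.

The complex $R\Gamma(\Omega,A)$ is a filtered colimit of perfect complexes $C_j$ equipped with maps $A\to C_j$ that are invertible over $\Omega$; take the cones of the maps to $A$ from the dual Koszul complexes of $t_1^j,\dots,t_n^j$. So $\xi$ comes from $H^2(C_j\otimes_AI)$ for some $j$, and it defines a map
$$
f:E=C_j^\vee\otimes_AR[-2]\to I\to R
$$
that restricts to $\xi:R[-2]\to R$ over $\Omega$. Its composition with $R\to R/I$ vanishes, so $f\otimes_RR/I=0$ by adjunction.

Assume that $N_G(f)=0$. Then by \eqref{tate.eq}, $f^{\otimes G}$ lies in the image of the norm map of the complex $\Hom_R(E^{\otimes G},R)$. Restriction to $\Omega$ maps this complex equivariantly to
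$$
Q=R\Gamma(\Omega,R)\otimes_{\Fp}(\Fp[2])^{\otimes G}=R\Gamma(\Omega,R)[2l]
$$
with the trivial $G$-action, and it sends $f^{\otimes G}$ to $\xi^l$. Thus $\xi^l$ lies in the image of the composition $Q_{hG}\to Q^{hG}\to Q$. But $Q$ is a sum of shifts of $\Fp$, and for $\Fp$ this composition is zero because $p$ divides $l$. So $\xi^l=0$, a contradiction.
\end{proof}

\section{Trace functors.}\label{trace.sec}

Throughout this section, $R$ is any ring, $S$ is its quotient by a regular sequence of elements that admit divided powers, and $\theta$ is the map \eqref{theta.eq}. Since $\theta$ is defined over the whole category $\Gamma$, it is compatible with all maps of finite sets. This yields the remaining structures on Witt vectors.

\subsection{Frobenius and Verschiebung.}

We begin with restriction to subgroups.

\begin{lemma}
For a subgroup $H\subset G$ of index $d$, the restriction of $\WW_G(E)$ to $H$ is naturally isomorphic to $\WW_H(E^{\otimes_Sd})$.
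\end{lemma}

\begin{proof}
Decompose $G$ into $d$ free $H$-orbits $Y_i\cong H$. Then $S^{\otimes G}$ is the coproduct of the algebras $S^{\otimes Y_i}$. By naturality with respect to the embeddings $Y_i\subset G$, the augmentation $G^*\theta$ restricts to $Y_i^*\theta$ on each of them. Therefore \eqref{W.eq} restricts to $\WW_H(E)^{\otimes d}$, and $\WW_H$ is a tensor functor.
\end{proof}

Restriction and transfer in Tate cohomology now give natural maps
$$
F:\WW_G(E)^{tG}\to\WW_H(E^{\otimes_Sd})^{tH},\qquad V:\WW_H(E^{\otimes_Sd})^{tH}\to\WW_G(E)^{tG}.
$$
For cyclic $p$-groups, $d=p$ and $R=W(k)$, they induce in degree $0$ the Frobenius and Verschiebung maps of \cite[Subsection 3.2]{K}, by \eqref{desc.eq}.

\subsection{Definitions.}

We recall the setting of \cite[Subsection 4.1]{K}. Objects $[n]$ of Connes' cyclic category $\Lambda$ are circles with $n\ge1$ vertices. A monoidal category $\E$ gives a cofibration $\E^\natural\to\Lambda$. An object of $\E^\natural$ is a circle with an object $E_v\in\E$ at each vertex, and a morphism is a map $f$ in $\Lambda$ together with maps $\bigotimes_{f(v)=w}E_v\to E'_w$. A {\em trace functor} on $\E$ is a functor on $\E^\natural$ that inverts cocartesian maps. We use the same definition for functors with values in the $\infty$-category $\D(R)$.

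Let $\E(S)$ be the ordinary category of finitely generated free $S$-modules. Fix $l\ge1$, and put $C=\Z/l\Z$. The category $\Lambda_l$ of circles equipped with a connected $l$-fold cover is a bifibration over $\Lambda$ with fiber $\ppt_C$. Hence so is
$$
\pi:J(S)=\E(S)^\natural\times_\Lambda\Lambda_l\to\E(S)^\natural.
$$
Let $Y:J(S)\to\Gamma$ send an object to the set of vertices of the cover. On each fiber of $\pi$, this is a non-empty free $C$-set. Define
$$
T_S\in\Fun(J(S),\Perf(R)),\qquad T_S(E_\bullet)=\bigotimes_{v\in Y}E_{\bar v},
$$
where $\bar v$ is the image of $v$ in the original circle, and the tensor product is taken {\em over $R$}. This is a module over $Y^*S^\otimes$. Indeed, $E\mapsto(S,E)$ is a lax tensor functor to the category of pairs of an algebra and a module in $\Perf(R)$, and the tensor product of a finite family is functorial in maps of the above form \cite[Section 2.2.4]{HA}.

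Denote by $\pi_*:\C(J(S),R)\to\Fun(\E(S)^\natural,\D(R))$ the colimit-preserving functor that agrees with the right Kan extension on $\Fun(J(S),\Perf(R))$. Since $\pi$ is a fibration, the value of $\pi_*M$ at an object is obtained by restricting $M$ to the fiber over this object and applying $\Hom(1,-)$.

All this also makes sense for $S=R$, and we put
$$
Q_l^\natural=\pi_*(T_R\otimes Y^*U):\E(R)^\natural\to\D(R).
$$
By \eqref{tate.eq}, its values are the Tate complexes $T_R(E_\bullet)^{tC}$. It is a trace functor. Indeed, $T_R$ inverts the liftings of cocartesian maps, and by Subsection~\ref{st.subs}, a map of non-empty free $C$-sets induces an isomorphism between the pullbacks of $U$. For $l=p^m$, the cohomology of $Q_l^\natural$ in degree $0$ is the trace functor used in \cite[Subsection 4.2]{K}, up to the Frobenius twist.

\subsection{Construction.}

Let $\rho:\E(R)^\natural\to\E(S)^\natural$ be the reduction functor.

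\begin{prop}
For any $l\ge1$, there exists a trace functor $\WW_l^\natural:\E(S)^\natural\to\D(R)$ such that $\rho^*\WW_l^\natural\cong Q_l^\natural$. Its restriction to the fiber $\E(S)$ over $[1]\in\Lambda$ is $E\mapsto\WW_C(E)^{tC}$.
\end{prop}

\begin{proof}
Consider $T_S$ and $Y^*U$ as modules over $Y^*K$ by means of the maps $\kappa$ and $\theta$, and let
$$
\WW_l^\natural=\pi_*\bigl(T_S\otimes_{Y^*K}Y^*U\bigr).
$$
By Lemma~\ref{K.le}, $\kappa$ becomes invertible on each fiber of $\pi$. Over $[1]$ we have $Y=C$, and we recover \eqref{W.eq}. This proves the second claim.

The functor $\pi_*$ is computed fiberwise, so it commutes with pullback along $\rho$. The pullback of $T_S$ to $J(R)$ is $T_R\otimes Y^*S^\otimes$, and $\kappa$ induces a map
$$
T_R\otimes Y^*U\cong(T_R\otimes Y^*K)\otimes_{Y^*K}Y^*U\to(T_R\otimes Y^*S^\otimes)\otimes_{Y^*K}Y^*U.
$$
Again by Lemma~\ref{K.le}, it is invertible on each fiber of $\pi$. Applying $\pi_*$, we get $Q_l^\natural\cong\rho^*\WW_l^\natural$. Finally, $\rho$ is essentially surjective and preserves cocartesian maps, so every cocartesian map in $\E(S)^\natural$ is isomorphic to the image of a cocartesian map in $\E(R)^\natural$. Since $Q_l^\natural$ is a trace functor, so is $\WW_l^\natural$.
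\end{proof}

\begin{thebibliography}{DKNP}

\bibitem[BO]{BO} P. Berthelot and A. Ogus, {\em Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[DP]{DP} A. Dold and D. Puppe, {\em Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier {\bf 11} (1961), 201--312.

\bibitem[DKNP]{DKNP} E. Dotto, A. Krause, T. Nikolaus and I. Patchkoria, {\em Witt vectors with coefficients and TR}, arXiv:2312.12971.

\bibitem[K]{K} D. Kaledin, {\em Witt vectors as a polynomial functor}, Selecta Math. {\bf 24} (2018), 359--402. Numbering follows the arXiv version of February 2016.

\bibitem[La]{L} M. Langer, {\em Dyer--Lashof operations on Tate cohomology of finite groups}, Algebr. Geom. Topol. {\bf 12} (2012), 829--865.

\bibitem[Lu]{HA} J. Lurie, {\em Higher algebra}, version of September 2017.

\bibitem[M1]{M1} Z. Mao, {\em Noncommutative relative de Rham--Witt complex via the norm}, arXiv:2410.05998.

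\bibitem[M2]{M2} Z. Mao, {\em Equivariant aspects of de-completing cyclic homology}, arXiv:2410.05994.

\bibitem[MSV]{MSV} J. McClure, R. Schw\"anzl and R. Vogt, {\em $THH(R)\cong R\otimes S^1$ for $E_\infty$ ring spectra}, J. Pure Appl. Algebra {\bf 121} (1997), 137--159.

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, {\em On topological cyclic homology}, Acta Math. {\bf 221} (2018), 203--409.

\bibitem[PV]{PV} A. Petrov and V. Vologodsky, {\em On the periodic topological cyclic homology of DG categories in characteristic $p$}, arXiv:1912.03246.

\bibitem[R]{R} T. Read, {\em $G$-typical Witt vectors with coefficients and the norm}, arXiv:2305.20064.

\end{thebibliography}

\end{document}
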